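\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb E}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\HH{\mathbb H}
\newcommand\ii{\mathbf i}
\newcommand\bw{\mathbf w}
\newcommand\cC{\mathcal C}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Limit theorems for rail-yard graphs]{A short proof of the limit shape and Gaussian free field theorems for rail-yard graphs}
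\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Vuleti\'c showed that random pure dimer coverings of piecewise periodic rail-yard graphs have a deterministic limit shape and Gaussian free field fluctuations. We give a short proof of both theorems. The moments of the height function come from a single first-order operator. The geometry comes from one observation: finiteness of the partition function forces the exponent in the limiting contour integrals to be real on just one curve, and to increase along it. Integration by parts on this curve gives both the slope of the limit shape and the Green's function. No roots are counted, and no interlacing of zeros and poles is assumed.
\end{abstract}

\maketitle

\section{Introduction}

A dimer covering of a graph is a set of edges that meets every vertex once. On a planar bipartite graph it is encoded by a height function, so a random covering is a random surface. For large graphs one expects two limit theorems. The rescaled surface should concentrate near a limit shape (\cite{CKP,KO}), and the unrescaled fluctuations should converge to the Gaussian free field (GFF) in a suitable complex coordinate (\cite{Ken,KO}).

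The rail-yard graphs of \cite{BBCCR} are built from columns of four types, $L+$, $L-$, $R+$ and $R-$. Their pure dimer coverings include plane partitions, tilings of the Aztec diamond, steep tilings and pyramid partitions (\cite{BCC}). Li and Vuleti\'c obtained both limit theorems for piecewise periodic rail-yard graphs \cite[Theorems 6.1 and 7.7]{LV}. We reprove them as Theorems \ref{t:lln} and \ref{t:gff}.

Pyramid partitions serve as an example. Their columns alternate between $L$ and $R$. After scaling by $\epsilon$, the columns have sign $+$ on $(V_0,V_1)$ and sign $-$ on $(V_1,V_2)$. Take the $q$-volume weights with $q=e^{-\epsilon}$ and parameters $\tau_1,\tau_2>0$ (see Section \ref{s:ex}), let $h$ be the height function, and put
\begin{equation}\label{e:pyr}
\cG_\chi(w)=\frac{g_\chi(w)\,g_{V_1}(w)}{g_{V_0}(w)\,g_{V_2}(w)},\qquad g_v(w)=\frac{1-\tau_1e^{v}w}{1+\tau_2e^{v}w}.
\end{equation}
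In this case the two theorems read as follows.

\begin{theorem}\label{t:p1}
For $\chi\in(V_0,V_2)$, the function $\epsilon h(\chi/\epsilon,\kappa/\epsilon)$ converges in probability to a deterministic function $\cH(\chi,\kappa)$. For $\chi\neq V_1$ and $\alpha>0$,
\[
\int_\RR e^{-2\alpha\kappa}\cH(\chi,\kappa)\,d\kappa=\frac1{4\alpha^2\pi\ii}\oint_\cC[\cG_\chi(w)]^\alpha\frac{dw}w .
\]
Here $\cC$ is the circle with diameter $[-e^{-v}/\tau_2,e^{-v}/\tau_1]$, $v=(\chi+V_1)/2$, and the power is positive at the real points of $\cC$.
\end{theorem}

\begin{theorem}\label{t:p2}
For $(\chi,\kappa)$ in the liquid region $\cL$, the equation $\cG_\chi(w)=e^{-2\kappa}$ has exactly one root $\bw_+(\chi,\kappa)$ in the upper half plane $\HH$, and $\bw_+:\cL\to\HH$ is a diffeomorphism. Let $\Xi$ be the GFF on $\HH$. For $\chi\ne V_1$ and $\alpha>0$, in distribution,
\[
\int_\RR (h-\EE h)\Big(\frac\chi\epsilon,\frac\kappa\epsilon\Big)e^{-\alpha\kappa}d\kappa\longrightarrow\frac2{\sqrt\pi}\int_{(\chi,\kappa)\in\cL}e^{-\alpha\kappa}\,\Xi(\bw_+(\chi,\kappa))\,d\kappa .
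\]
\end{theorem}

The proof in \cite{LV} has two parts. The first, following \cite{Ahn}, applies Negut operators to Macdonald processes with dual partitions, and needs a $k$-fold contour integral for the $k$th observable. The second inverts a Stieltjes transform, counts the real roots of $\cG_\chi(w)=e^{-n\kappa}$ (where $n$ is the period), and follows the double roots case by case. It requires the zeros and poles of $\cG_\chi$ to interlace. The later treatment of free boundaries in \cite{Li} also relies on interlacing.

In place of the first part we use only the first Macdonald operator at $q=t$, with its own value of $t$ for each observable. This method is known, and we include it with full proofs. It descends from \cite{BC,BCGS}. It was applied to Schur processes in \cite{Agg} and to plane partitions in \cite[Lectures 22--23]{Gor}, and formulas of the same kind are used on the cylinder in \cite{ARV}. The passage from such formulas to Wick's formula is as in \cite{BG,LV}.

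The main simplification is in the second part. Write $\cG_\chi=e^{-nS_\chi}$. Finiteness of the partition function implies that $\im S_\chi$ has boundary values $\le0$ on one real interval and $\ge0$ outside it. In suitable polar coordinates, $\im S_\chi$ then changes sign at most once on each semicircle. This gives one curve along which $S_\chi$ is real and increasing (Lemma \ref{l:curve}). One integration by parts along it (Lemma \ref{l:parts}) yields both the limit shape and the Green's function. The polar-coordinate argument, and the idea of integrating by parts on the resulting curve, are those of Kwa\'snicki \cite[Section 4]{Kwa}, who used them for the Wiener--Hopf factorization of L\'evy processes. We know of no earlier use of his argument for dimers. Beyond textbook facts, the only result we quote is the encoding of coverings by partitions (Proposition \ref{p:enc}).

Our theorems do not need Assumptions 6.2(2) and 7.4 of \cite{LV}. The statements in \cite{LV} do need the following four corrections, which we have made. (Numbers refer to the arXiv version.)
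\begin{enumerate}
\item The partition function must be finite for the measure to exist. With the weights printed in \cite{LV} it is infinite for pyramid partitions. We treat both those weights and the ones with $q$ replaced by $q^{-1}$. The latter give the pyramid formulas of \cite{LV}.
\item For non-integer $\alpha$ the contour must surround whole branch cuts, not just poles; see Remark \ref{r:contour}.
\item The limit field is $\frac2{\sqrt\pi}\Xi$ rather than $\Xi$.
\item In general, $\bw_+$ is differentiable across the transition lines only after a piecewise linear shear of the $(\chi,\kappa)$-plane.
\end{enumerate}

Section \ref{s:bk} sets up the model. Section \ref{s:mom} gives the exact moment formula, and Section \ref{s:as} takes its limit. Section \ref{s:fb} constructs the curve and proves the limit shape theorem. Section \ref{s:gff} identifies the fluctuations with the GFF, and Section \ref{s:ex} returns to pyramid partitions.

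\section{Backgrounds}\label{s:bk}

This section recalls the model and its transfer operators.

\subsection{Weighted rail-yard graphs}

Fix integers $l\le r$. Each \emph{column} $j\in[l..r]:=[l,r]\cap\ZZ$ has a letter $a_j\in\{L,R\}$, a sign $b_j\in\{+,-\}$ and a weight $x_j>0$. Put $\eta_j=1$ if $a_j=L$ and $\eta_j=-1$ if $a_j=R$. The \emph{node} of the column is the real number
\[
\xi_j=\eta_j/x_j\quad\text{if }b_j=+,\qquad\qquad \xi_j=\eta_jx_j\quad\text{if }b_j=-.
\]

The rail-yard graph has vertex set $[2l-1..2r+1]\times(\ZZ+\frac12)$. The vertex $(2j,y)$ is joined to $(2j-1,y)$ and $(2j+1,y)$ by edges of weight $1$. It is also joined to $(2j-\eta_j,y\pm1)$, with sign $b_j$, by a diagonal edge of weight $x_j$. A \emph{pure dimer covering} is a matching with finitely many diagonal edges whose unmatched vertices are exactly the $(2l-1,y)$ with $y<0$ and the $(2r+1,y)$ with $y>0$. Its weight is the product of its edge weights. Let $Z$ be the sum of these weights. When $Z<\infty$, dividing by $Z$ gives a probability measure.

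\subsection{Partitions and the height function}

Call a vertex with odd abscissa a \emph{hole} if it is matched to the right or is unmatched on the right boundary. Otherwise call it a \emph{particle}.

\begin{proposition}[{\cite[Section 3.2]{BBCCR}}]\label{p:enc}
The particles with abscissa $2i-1$ have ordinates $\lambda^{(i)}_k-k+\frac12$, $k\geq1$, for a partition $\lambda^{(i)}$. This gives a bijection from pure dimer coverings to the sequences $\emptyset=\lambda^{(l)},\dots,\lambda^{(r+1)}=\emptyset$ in which $\lambda^{(j+1)}$ is obtained from $\lambda^{(j)}$ by adding $(b_j=+)$ or removing $(b_j=-)$ a horizontal $(a_j=L)$ or vertical $(a_j=R)$ strip. The size of the strip is the number of diagonal edges used in column $j$.
\end{proposition}

For $y\in\ZZ$, let $h(i,y)$ be twice the number of holes below $(2i-1,y)$, and interpolate linearly in $y$. This is the height function as used in \cite[Section 2.4]{LV}. It is nonnegative and $2$-Lipschitz in $y$. Adding a box of content $y$ raises $h$ by $2$ at $y$ and at no other integer. A strip has at most one box of each content, so
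\begin{equation}\label{e:lip}
|h(i+1,y)-h(i,y)|\le2 .
\end{equation}

For $0<t<1$ and any $K$ at least the length of $\lambda$, put
\[
\gamma_t(\lambda)=t^{-K}+(1-t^{-1})\sum_{k=1}^Kt^{\lambda_k-k+1}.
\]
This does not depend on $K$. For $\lambda=\lambda^{(i)}$, the function $\frac12\partial_yh(i,\cdot)$ is the indicator of $(-K,\infty)$ minus the indicators of the intervals $(\lambda_k-k,\lambda_k-k+1)$, $k\le K$. Integration by parts therefore gives
\begin{equation}\label{e:lap}
\int_\RR h(i,y)\,t^y\,dy=\frac{2}{(\log t)^2}\,\gamma_t(\lambda^{(i)}).
\end{equation}
In particular $\gamma_t>0$.

\subsection{Transfer operators}

We use the vertex operator formalism of \cite{Oko}. Identify $|\lambda\rangle$ with the Schur function $s_\lambda$, and let $\langle\lambda|$ extract the coefficient of $s_\lambda$. Let $p_k$ be the power sums. For a sequence $(c_k)_{k\ge1}$, let $\Gamma_-(c_k)$ be multiplication by $\exp\sum_k c_kp_k/k$. Its adjoint $\Gamma_+(c_k)$ is the substitution $p_k\mapsto p_k+c_k$. Operators of the same sign commute, and it is immediate that
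\begin{equation}\label{e:comm}
\begin{gathered}
\Gamma_+(c_k)\Gamma_-(c'_k)=\exp\Big(\sum_{k\ge1}\frac{c_kc_k'}k\Big)\Gamma_-(c'_k)\Gamma_+(c_k),\\
\Gamma_+(c_k)|\emptyset\rangle=|\emptyset\rangle,\qquad\langle\emptyset|\Gamma_-(c_k)=\langle\emptyset| .
\end{gathered}
\end{equation}
Put $\Gamma_j=\Gamma_+(\eta_j\xi_j^{-k})$ if $b_j=+$, and $\Gamma_j=\Gamma_-(\eta_j\xi_j^{k})$ if $b_j=-$. By Proposition \ref{p:enc} and the Pieri rules \cite[I.5]{Mac}, a covering has weight $\prod_j\langle\lambda^{(j)}|\Gamma_j|\lambda^{(j+1)}\rangle$. Hence, as in \cite[Theorem 1]{BBCCR}, we have the identity of power series in the weights
\begin{equation}\label{e:Z}
Z=\langle\emptyset|\Gamma_l\cdots\Gamma_r|\emptyset\rangle=\prod_{j<j',\ b_j=+,\ b_{j'}=-}(1-\xi_{j'}/\xi_j)^{-\eta_j\eta_{j'}}.
\end{equation}
So $Z<\infty$ if and only if
\begin{equation}\label{e:fin}
|\xi_{j'}|<|\xi_j|\qquad\text{whenever } j<j',\ b_j=+,\ b_{j'}=-,\ a_j=a_{j'}.
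\end{equation}
We assume this from now on.

\begin{lemma}\label{l:del}
Fix $i$ and $j$. Let $h'$ be the height function of the model with $x_j$ replaced by $0$. There is a coupling in which $|h(i,y)-h'(i,y)|\le2$ for all $y$.
\end{lemma}

\begin{proof}
The law of $\lambda^{(i)}$ is proportional to $\langle\emptyset|\Gamma_l\cdots\Gamma_{i-1}|\lambda\rangle\langle\lambda|\Gamma_i\cdots\Gamma_r|\emptyset\rangle$. By \eqref{e:comm} it depends only on the $+$ columns in $[l..i-1]$ and the $-$ columns in $[i..r]$, and not on their order. We may therefore discard the other columns and assume that $j=i-1$ or $j=i$. Then $h(i-1,\cdot)$, respectively $h(i+1,\cdot)$, has the law of $h'(i,\cdot)$. Now use \eqref{e:lip}.
\end{proof}

\section{Moments of Random Height Functions}\label{s:mom}

In this section we write $\gamma_t$ as a pair of extra transfer operators. Its joint moments then follow from \eqref{e:comm}, just as \eqref{e:Z} did. The first lemma is a form of the eigenrelation for Macdonald's first operator \cite[VI.3--4]{Mac}.

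\begin{lemma}\label{l:op}
Let $E_t(w)=\Gamma_-\big((1-t^{-k})w^k\big)\,\Gamma_+\big((t^k-1)w^{-k}\big)$. The constant term in $w$ of $E_t(w)s_\lambda$ is $\gamma_t(\lambda)s_\lambda$.
\end{lemma}

\begin{proof}
The constant term has degree $|\lambda|$, so it suffices to evaluate it at $K\ge|\lambda|$ distinct nonzero numbers $y_1,\dots,y_K$. Substituting $w=t/z$, we get the integral over a large circle
\[
\frac1{2\pi\ii}\oint\prod_{j=1}^K\frac{z-y_j}{z-ty_j}\,f(z)\,\frac{dz}z ,
\]
where the polynomial $f(z)$ is $s_\lambda$ evaluated at $p_k=p_k(y)+z^k-(z/t)^k$.

Let $T_j$ replace $y_j$ by $ty_j$, and let $\Delta=\prod_{i<j}(y_i-y_j)$. Then $f(0)=s_\lambda(y)$ and $f(ty_j)=T_js_\lambda(y)$. So the residue at $0$ is $t^{-K}s_\lambda$, and the residue at $ty_j$ is $(1-t^{-1})t^{1-K}\Delta^{-1}T_j(\Delta s_\lambda)$. Finally, $\sum_jT_j$ multiplies every monomial of $\Delta s_\lambda=\det(y_j^{\lambda_k+K-k})$ by $\sum_kt^{\lambda_k+K-k}$.
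\end{proof}

Define
\[
F_i(w)=\prod_{j<i,\ b_j=+}(1-w/\xi_j)^{-\eta_j}\prod_{j\ge i,\ b_j=-}(1-\xi_j/w)^{\eta_j}.
\]
All closed contours below are positively oriented.

\begin{lemma}\label{l:mom}
Let $i_1\le\dots\le i_N$ and $t_1,\dots,t_N\in(0,1)$. Let $\cC_1,\dots,\cC_N$ be circles with the following properties.
\begin{itemize}
\item The interior of $\cC_d$ contains $0$, the nodes $\xi_j$ of the $-$ columns $j\ge i_d$, and the circles $t_e^{-1}\cC_e$ for $e>d$.
\item The exterior of $\cC_d$ contains $t_d\xi_j$ for the $+$ columns $j<i_d$.
\end{itemize}
Then
\begin{equation}\label{e:mom}
\EE\prod_{d=1}^N\gamma_{t_d}(\lambda^{(i_d)})=\oint_{\cC_1}\!\!\cdots\oint_{\cC_N}\prod_{d<e}(1+B_{de})\prod_{d=1}^N\frac{A_d(w_d)\,dw_d}{2\pi\ii\,w_d},
\end{equation}
where
\[
A_d(w)=\frac{F_{i_d}(w)}{F_{i_d}(w/t_d)},\qquad B_{de}=\frac{(1-t_d)(t_e^{-1}-1)\,w_dw_e}{(w_d-t_dw_e)(w_d-w_e/t_e)}.
\]
\end{lemma}

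\begin{proof}
In \eqref{e:Z}, insert $E_{t_d}(w_d)$ between $\Gamma_{i_d-1}$ and $\Gamma_{i_d}$, with $d$ increasing from left to right. The result is a formal series in the $x_j$ and $w_d^{\pm1}$. Each coefficient is a finite sum, because the exponents fix the sizes of the intermediate partitions. By Lemma \ref{l:op}, the constant term in the $w_d$ is the power series $Z\,\EE\prod_d\gamma_{t_d}(\lambda^{(i_d)})$.

Move every $\Gamma_+$ to the right using \eqref{e:comm}. Pairs of columns contribute $Z$. The operator $E_{t_d}(w_d)$ and the columns contribute $A_d(w_d)$. A pair $d<e$ contributes
\[
\exp\sum_{k\ge1}\frac{(t_d^k-1)(1-t_e^{-k})}k\Big(\frac{w_e}{w_d}\Big)^k=1+B_{de}.
\]

To pass from series to numbers, multiply all weights $x_j$ by $\omega$. For $\omega\in[0,1]$ this moves the $-$ nodes toward $0$ and the $+$ nodes toward $\infty$, so no pole meets the contours. Thus $Z$ times the right side of \eqref{e:mom} is holomorphic in $\omega$ near $[0,1]$.

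For small $\omega$ we may dilate each $\cC_d$ by $\Lambda^{N-d}$, with $\Lambda$ large and fixed, without crossing a pole. All the series then converge uniformly on the contours, and the integral extracts the constant term. This proves \eqref{e:mom} for small $\omega$.

The series $Z\,\EE\prod_d\gamma_{t_d}(\lambda^{(i_d)})$ in $\omega$ has nonnegative coefficients. By Pringsheim's theorem, such a series is singular at its radius of convergence. That radius therefore exceeds $1$, and \eqref{e:mom} holds at $\omega=1$.
\end{proof}

\section{Asymptotics}\label{s:as}

We now specify the limit regime and show that the Laplace transforms of the height function are asymptotically Gaussian. Write $[n]=\{1,\dots,n\}$.

\begin{assumption}\label{a:main}
Fix $\sigma\in\{1,-1\}$ and reals $V_0<\dots<V_m$. For $k\in[n]$ and $p\in[m]$, fix letters $a_k$, numbers $\tau_k>0$ and signs $b_{p,k}$. The graph depends on $\epsilon\to0$ as follows.
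\begin{enumerate}
\item \textbf{Graph.} There are multiples of $n$, $l=v_0<\dots<v_m=r$, with $\epsilon v_p\to V_p$. A column $j\equiv k\pmod n$ with $v_{p-1}<j\le v_p$ has letter $a_k$ and sign $b_{p,k}$. The column $l$ is counted with $p=1$.
\item \textbf{Weights.} This column has weight $x_j=(\tau_ke^{-\sigma\epsilon(j-k)})^{\pm1}$, where the exponent has the sign of the column. Moreover $Z<\infty$.
\item \textbf{Nontriviality.} There are $p\le p'$ and $k,k'$ with $b_{p,k}=+$ and $b_{p',k'}=-$.
\end{enumerate}
\end{assumption}

The setting of \cite[Assumption 5.1]{LV} is $\sigma=1$, with the columns $v_p$ grouped as in the proof of \cite[Lemma 5.3]{LV}. Condition (3) only excludes graphs with a single pure covering; see Remark \ref{r:contour}.

For $\chi\in(V_0,V_m)$, the notation $h(\chi/\epsilon,\cdot)$ means $h(i,\cdot)$, where $i=i(\chi,\epsilon)$ is any choice of integers with $\epsilon i\to\chi$. For $\chi=V_p$ we take $i=v_p+1$. By \eqref{e:lip}, this convention has no effect on the limit shape.

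Put $\xi_k(v)=\eta_ke^{\sigma v}/\tau_k$, and put $b_k(v)=b_{p,k}$ for $V_{p-1}<v\le V_p$. A column $j\equiv k$ has node $\xi_k(\epsilon(j-k))$. Hence
\[
\epsilon\,\frac{wF_i'(w)}{F_i(w)}=\epsilon\sum_{j<i,\ b_j=+}\frac{\eta_jw}{\xi_j-w}+\epsilon\sum_{j\ge i,\ b_j=-}\frac{\eta_j\xi_j}{w-\xi_j}
\]
is a Riemann sum for
\begin{equation}\label{e:S}
S_\chi(w)=\frac1n\sum_{k=1}^n\eta_k\left[\int_{V_0}^\chi\frac{w\,\mathbf 1_{b_k(v)=+}}{\xi_k(v)-w}\,dv+\int_\chi^{V_m}\frac{\xi_k(v)\,\mathbf 1_{b_k(v)=-}}{w-\xi_k(v)}\,dv\right].
\end{equation}
Define the outer and inner cuts by
\[
O_\chi=\overline{\{\xi_k(v):v<\chi,\ b_k(v)=+\}},\qquad I_\chi=\overline{\{\xi_k(v):v>\chi,\ b_k(v)=-\}} .
\]
They are finite unions of compact intervals of $\RR\setminus\{0\}$. The function $S_\chi$ is holomorphic on the rest of the Riemann sphere, and $S_\chi(\bar w)=\overline{S_\chi(w)}$. Evaluating the integrals shows that $\cG_\chi:=e^{-nS_\chi}$ equals
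\begin{equation}\label{e:G}
\prod_{\substack{b_{p,k}=+\\V_{p-1}<\chi}}\left(\frac{1-w/\xi_k(V_{p-1})}{1-w/\xi_k(\min\{V_p,\chi\})}\right)^{\sigma\eta_k}\prod_{\substack{b_{p,k}=-\\V_p>\chi}}\left(\frac{w-\xi_k(V_p)}{w-\xi_k(\max\{V_{p-1},\chi\})}\right)^{\sigma\eta_k}.
\end{equation}
For $\sigma=1$ this is the function $\cG_\chi$ of \cite{LV}, with reference letter $L$ as in the proofs there. We set $[\cG_\chi]^\alpha=e^{-n\alpha S_\chi}$.

\begin{lemma}\label{l:sign}
Let $\chi\in(V_0,V_m)$. There are $c_-<0<c_+$ with $I_\chi\subset[c_-,c_+]$ and $O_\chi\cap(c_-,c_+)=\emptyset$. Moreover
\begin{equation}\label{e:cauchy}
S_\chi(w)=S_\chi(\infty)+\int_\RR\frac{\mu(u)\,du}{u-w},
\end{equation}
where $\mu$ is a nonzero step function with support $I_\chi\cup O_\chi$. It satisfies $\mu\le0$ on $(c_-,c_+)$ and $\mu\ge0$ outside $[c_-,c_+]$.
\end{lemma}

\begin{proof}
Nodes of $L$ columns are positive and nodes of $R$ columns are negative, so the first claim is the limit of \eqref{e:fin}. For the second, write $\frac{w}{\xi-w}=\frac{\xi}{\xi-w}-1$ in \eqref{e:S} and substitute $u=\xi_k(v)$, for which $|du|=\eta_k\xi_k(v)\,dv$. Each outer interval contributes $1/n$ to $\mu$, and each inner interval contributes $-1/n$. By nontriviality there is at least one interval.
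\end{proof}

\begin{definition}
We call $\chi$ \emph{separated} if $I_\chi\cap O_\chi=\emptyset$. We choose each of $c_\pm$ outside $I_\chi\cup O_\chi$ whenever possible, as it is for separated $\chi$. The circle with diameter $[c_-,c_+]$ is called a \emph{circle for $\chi$}.
\end{definition}

Assumption 6.2(3) of \cite{LV}, which is a hypothesis of \cite[Theorem 7.7]{LV}, says for $\sigma=1$ that
\[
|\xi_{k'}(V_{p'})|<|\xi_k(V_{p-1})|\qquad\text{whenever }p\le p',\ b_{p,k}=+,\ b_{p',k'}=-,\ a_k=a_{k'}.
\]
It implies that $Z<\infty$ for small $\epsilon$ and that \emph{every} $\chi$ is separated.

As $\chi$ increases, $I_\chi$ shrinks and $O_\chi$ grows. So separated points $\chi_1\le\dots\le\chi_N$ have circles $\cC_1,\dots,\cC_N$ with each one strictly inside the preceding one.

\begin{theorem}\label{t:gauss}
Take such points and circles, and let $\alpha_1,\dots,\alpha_N>0$. Put
\[
X_d=\int_\RR h\Big(\frac{\chi_d}\epsilon,\frac\kappa\epsilon\Big)e^{-\alpha_d\kappa}d\kappa .
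\]
Then
\begin{equation}\label{e:mean}
\epsilon\,\EE X_d\longrightarrow\frac1{\alpha_d^2\pi\ii}\oint_{\cC_d}e^{-\alpha_dS_{\chi_d}(w)}\frac{dw}w .
\end{equation}
The vector $(X_d-\EE X_d)_{d\in[N]}$ converges in moments and in distribution to a centered Gaussian vector. For $d<e$ the limiting covariance is
\begin{equation}\label{e:cov}
\frac4{\alpha_d\alpha_e(2\pi\ii)^2}\oint_{\cC_e}\oint_{\cC_d}\frac{e^{-\alpha_dS_{\chi_d}(w)}e^{-\alpha_eS_{\chi_e}(z)}}{(w-z)^2}\,dw\,dz .
\end{equation}
Variances are obtained by listing a pair $(\chi_d,\alpha_d)$ twice.
\end{theorem}

\begin{proof}
Let $t_d=e^{-\alpha_d\epsilon}$ and $Y_d=\gamma_{t_d}(\lambda^{(i(\chi_d,\epsilon))})$. By \eqref{e:lap}, $X_d=2Y_d/(\alpha_d^2\epsilon)$. For small $\epsilon$, Lemma \ref{l:mom} applies to our circles and to every subfamily of them.

We have $A_d(w)=\exp\big(-\int_0^{\alpha_d}S^{(\epsilon)}(we^{\epsilon u})\,du\big)$, where $S^{(\epsilon)}$ is the Riemann sum for $S_{\chi_d}$ displayed before \eqref{e:S}. Hence, uniformly on the circles,
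\[
A_d\to e^{-\alpha_dS_{\chi_d}},\qquad\epsilon^{-2}B_{de}\to\frac{\alpha_d\alpha_e\,w_dw_e}{(w_d-w_e)^2}.
\]
The first limit gives \eqref{e:mean}.

By Lemma \ref{l:mom}, $\EE\prod_d(Y_d-\EE Y_d)$ is the integral \eqref{e:mom} with $\prod_{d<e}(1+B_{de})$ replaced by
\[
\sum_{D\subseteq[N]}(-1)^{N-|D|}\prod_{\substack{d<e\\ d,e\in D}}(1+B_{de})=\sum_{\mathsf G}\ \prod_{\{d<e\}\text{ edge of }\mathsf G}B_{de}.
\]
By inclusion--exclusion, $\mathsf G$ runs over the graphs on $[N]$ with no isolated vertex. Such a graph has at least $N/2$ edges, with equality only for pairings. Each edge contributes $O(\epsilon^2)$, so after division by $\epsilon^N$ only the pairings survive. This is Wick's formula with covariance \eqref{e:cov}. Repetitions among the pairs $(\chi_d,\alpha_d)$ are allowed, so all joint moments converge to Gaussian moments, and convergence in distribution follows.
\end{proof}

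\section{Limit Shape and Frozen Boundary}\label{s:fb}

This section proves the law of large numbers and computes the slope of the limit shape.

\begin{theorem}\label{t:lln}
Suppose Assumption \ref{a:main} holds, and let $\chi\in(V_0,V_m)$. Then $\epsilon h(\chi/\epsilon,\kappa/\epsilon)$ converges in probability, locally uniformly in $\kappa$, to a deterministic function $\cH(\chi,\kappa)$. If $I_\chi\cap O_\chi$ contains no negative number, then for every $\alpha>0$
\begin{equation}\label{e:lln}
\int_\RR e^{-n\alpha\kappa}\cH(\chi,\kappa)\,d\kappa=\frac1{n^2\alpha^2\pi\ii}\oint_\cC[\cG_\chi(w)]^\alpha\frac{dw}w,
\end{equation}
where $\cC$ is a circle for $\chi$.
\end{theorem}

\begin{remark}\label{r:contour}
For integer $\alpha$ the integrand is rational. Then $\cC$ may be replaced by the contour of \cite{LV}, which surrounds only $0$ and the poles of the second product in \eqref{e:G}. A negative point of $I_\chi\cap O_\chi$ is a pole of both products, so in that case no contour separates their poles.

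If Assumption \ref{a:main}(3) fails, all the partitions are empty. Then $\cH=2\max\{\kappa,0\}$ and nothing fluctuates. One of $I_\chi,O_\chi$ is empty, and the residue at $0$ or $\infty$ shows that \eqref{e:lln} still holds.
\end{remark}

The proof rests on two lemmas. Fix $\chi$ and $c_\pm$, and write $S=S_\chi$. The M\"obius map
\[
\zeta(w)=\frac{w-c_-}{c_+-w}
\]
preserves $\HH$ and sends $(c_-,c_+)$ to $(0,\infty)$. Let $\overline\HH=\HH\cup\RR\cup\{\infty\}$. Arguments are taken in $[0,\pi]$.

\begin{lemma}\label{l:curve}
There are $-\infty\le\kappa_-<\kappa_+\le\infty$ and a continuous curve $\bw=\bw_\chi:\RR\to\overline\HH$, equal to $c_-$ for $\kappa\le\kappa_-$ and to $c_+$ for $\kappa\ge\kappa_+$, with the following properties.
\begin{enumerate}
\item On $(\kappa_-,\kappa_+)$ the curve avoids $I_\chi\cup O_\chi$ and satisfies $S(\bw(\kappa))=\kappa$, and $|\zeta(\bw(\kappa))|$ increases strictly from $0$ to $\infty$.
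\item If $w\in\HH$ and $|\zeta(w)|=|\zeta(\bw(\kappa))|$, then $\im S(w)$ has the sign of $\arg\zeta(w)-\arg\zeta(\bw(\kappa))$.
\item For $\kappa\in\RR$, the equation $S(w)=\kappa$ has a root in $\HH$ if and only if $\bw(\kappa)\in\HH$. In that case $\bw(\kappa)$ is the only root in $\HH$, and it is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f=S\circ\zeta^{-1}$ and $\nu=\mu\circ\zeta^{-1}$. By Lemma \ref{l:sign}, $\nu$ is a nonzero step function with $u\,\nu(u)\le0$. By \eqref{e:cauchy}, $\im S$ is the Poisson integral of $\pi\mu$. Poisson integrals are M\"obius invariant, so
\[
\im f(\rho e^{\ii\theta})=\rho\sin\theta\cdot J(\rho,\theta),\qquad J(\rho,\theta)=\int_\RR\frac{\nu(u)\,du}{u^2-2u\rho\cos\theta+\rho^2}.
\]
The key fact is that, for $0<\theta<\pi$,
\[
\partial_\theta J=-2\rho\sin\theta\int_\RR\frac{u\,\nu(u)\,du}{(u^2-2u\rho\cos\theta+\rho^2)^2}>0 .
\]
Let $\Theta(\rho)$ be the Lebesgue measure of $\{\theta\in(0,\pi):J(\rho,\theta)<0\}$. Then $J(\rho,\theta)$ has the sign of $\theta-\Theta(\rho)$. As $J(\rho,\cdot)$ has at most one zero, $\Theta$ is continuous by bounded convergence.

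Consider the point $z=\rho e^{\ii\Theta(\rho)}$, and recall that $\re(zf'(z))=\partial_\theta\im f$.
\begin{itemize}
\item If $0<\Theta(\rho)<\pi$, then $f(z)$ is real and $\re(zf'(z))=\rho\sin\Theta\cdot\partial_\theta J>0$.
\item If $\Theta(\rho)=0$, then $z$ is outside the support of $\nu$, since otherwise $J(\rho,\theta)\to-\infty$ as $\theta\to0$. So $f$ is holomorphic and real at $z$. Also $zf'(z)\ge0$, because $\im f>0$ on the semicircle.
\item If $\Theta(\rho)=\pi$, the symmetric argument gives the same conclusions.
\end{itemize}
The function $f'$ is rational and nonzero. Hence $\re(zf'(z))>0$ for all but finitely many $\rho$. Near such a point $f$ has a holomorphic inverse, and for real $\kappa$
\[
\frac d{d\kappa}\log|f^{-1}(\kappa)|=\re\frac1{zf'(z)}>0,\qquad z=f^{-1}(\kappa).
\]
The continuous real function $\kappa(\rho)=f(\rho e^{\ii\Theta(\rho)})$ is thus locally strictly increasing off a finite set, hence strictly increasing on $(0,\infty)$.

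Let $(\kappa_-,\kappa_+)$ be its range, and set $\bw(\kappa(\rho))=\zeta^{-1}(\rho e^{\ii\Theta(\rho)})$. This gives (1) and (2). By (2), every point of $\HH$ where $S$ is real lies on the curve. Together with the first case above, this gives (3).
\end{proof}

For separated $\chi$, the function $S$ is holomorphic at $c_\pm$ and $\kappa_\pm=S(c_\pm)$. For $z\in\HH$ with $\im S(z)\le0$, define the slit half plane
\[
\HH_z=\HH\setminus\{w:|\zeta(w)|=|\zeta(z)|,\ \arg\zeta(w)\le\arg\zeta(z)\}.
\]
It is simply connected. By Lemma \ref{l:curve}(2), the curve $\bw$ can meet the closed slit only at its tip $z$.

\begin{lemma}\label{l:parts}
Let $\chi$ be separated, let $U$ be $\HH$ or some $\HH_z$, and let $\phi$ be holomorphic on $U$. Suppose that $d\phi$ extends meromorphically to a neighborhood of the curve $\bw$, with at most simple poles and none at $c_\pm$. Suppose also that $\im\phi(c_-)=0$.

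Let $\cC$ consist of a path through $U$ from $c_+$ to $c_-$, followed by its mirror image, on which we put $\phi'(\bar w)=\overline{\phi'(w)}$. Then for $\alpha>0$
\[
\frac1{2\pi\ii}\oint_\cC e^{-\alpha S(w)}\phi'(w)\,dw=-\frac\alpha\pi\int_\RR e^{-\alpha\kappa}\im\phi(\bw(\kappa))\,d\kappa .
\]
\end{lemma}

\begin{proof}
Let $\Psi$ be a primitive of $\phi\,e^{-\alpha S}dS$ on $U$. Along the curve, $S$ is holomorphic and $\phi$ has only finitely many singularities, all logarithmic. So $\Psi$ extends continuously to the curve. Away from these singularities and the finitely many critical points of $S$,
\[
\frac d{d\kappa}\Psi(\bw(\kappa))=e^{-\alpha\kappa}\phi(\bw(\kappa)),\qquad\kappa_-<\kappa<\kappa_+ .
\]
The right side is integrable: $S$ is locally Lipschitz, so the singularities are at most logarithmic in $\kappa$ too.

Now $e^{-\alpha S}\phi+\alpha\Psi$ is a primitive of $e^{-\alpha S}d\phi$. The integral over the upper half of $\cC$ therefore equals
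\[
e^{-\alpha\kappa_-}\phi(c_-)-e^{-\alpha\kappa_+}\phi(c_+)-\alpha\int_{\kappa_-}^{\kappa_+}e^{-\alpha\kappa}\phi(\bw(\kappa))\,d\kappa .
\]
By symmetry, the left side in the lemma is $1/\pi$ times the imaginary part of this expression. The first term is real, and $\im\phi(\bw(\kappa))=0$ for $\kappa\le\kappa_-$. The second term is $-\alpha\int_{\kappa_+}^\infty e^{-\alpha\kappa}\phi(\bw(\kappa))\,d\kappa$.
\end{proof}

\begin{proposition}\label{p:slope}
For every $\chi\in(V_0,V_m)$ and every $\kappa$ with $\bw_\chi(\kappa)\notin\{0,\infty\}$,
\begin{equation}\label{e:slope}
\frac{\partial\cH}{\partial\kappa}(\chi,\kappa)=2-\frac2\pi\arg\bw_\chi(\kappa).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:lln} and Proposition \ref{p:slope}]
\emph{Separated $\chi$.} Define $\cH(\chi,\cdot)$ by integrating \eqref{e:slope} from $-\infty$. It vanishes for $\kappa\le\kappa_-$. Lemma \ref{l:parts} with $\phi=\log w-\pi\ii$ gives
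\[
\frac1{2\pi\ii}\oint_\cC e^{-\alpha S}\frac{dw}w=\frac\alpha2\int_\RR e^{-\alpha\kappa}\,\partial_\kappa\cH\,d\kappa=\frac{\alpha^2}2\int_\RR e^{-\alpha\kappa}\,\cH\,d\kappa .
\]
Replacing $\alpha$ by $n\alpha$ gives \eqref{e:lln}.

Put $H_\epsilon(\kappa)=\epsilon h(\chi/\epsilon,\kappa/\epsilon)$. By Theorem \ref{t:gauss}, $\int e^{-\alpha\kappa}H_\epsilon\,d\kappa$ has variance $O(\epsilon^2)$, and its mean tends to $\int e^{-\alpha\kappa}\cH\,d\kappa$. So every sequence $\epsilon\to0$ has a subsequence along which, almost surely, these transforms converge for all rational $\alpha>0$. By convexity they then converge for all $\alpha>0$. The continuity theorem for Laplace transforms gives $e^{-\kappa}H_\epsilon\,d\kappa\to e^{-\kappa}\cH\,d\kappa$ weakly. The functions $H_\epsilon$ are $2$-Lipschitz, so $H_\epsilon\to\cH$ locally uniformly along the subsequence. This proves convergence in probability.

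\emph{Touching cuts.} For small $\delta>0$, set to $0$ the weight of every column whose node is within distance $\delta$ of $c_+$ or $c_-$. For $\epsilon<\delta$ there are at most $C\delta/\epsilon$ such columns. The effect is to omit the corresponding values of $v$ from \eqref{e:S}. The new function $S^\delta$ has the form \eqref{e:cauchy}, with $\mu$ set to $0$ near $c_\pm$. The arguments for separated $\chi$ apply to it unchanged, with the same $c_\pm$, and give a limit $\cH^\delta$. By Lemma \ref{l:del}, the two rescaled height functions can be coupled to within $2C\delta$. Hence $\cH^\delta$ converges uniformly to some $\cH$ as $\delta\to0$, and $H_\epsilon\to\cH$ locally uniformly in probability.

As $\delta\to0$, we have $S^\delta\to S$ locally uniformly off $I_\chi\cup O_\chi$. In the notation of the proof of Lemma \ref{l:curve}, bounded convergence gives $\Theta^\delta\to\Theta$ locally uniformly. So the increasing functions $\kappa^\delta(\rho)$ converge to $\kappa(\rho)$. Their inverses, extended by $0$ and $\infty$, converge as well, and thus $\bw^\delta\to\bw$ pointwise. Therefore \eqref{e:slope}, in integrated form, passes to the limit.

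Finally, suppose that $I_\chi\cap O_\chi$ has no negative point, so that $c_-\notin I_\chi\cup O_\chi$. The $2$-Lipschitz functions $\cH^\delta$ vanish to the left of $S^\delta(c_-)$, which stays bounded. The only zeros or poles of $e^{-nS^\delta}$ that approach $\cC$ are $c_+\pm\delta$, and by the signs of $\mu$ they are zeros. So $|e^{-nS^\delta}|$ is bounded on $\cC$ uniformly in $\delta$. Both sides of \eqref{e:lln} pass to the limit by dominated convergence.
\end{proof}

As in \cite{LV}, the \emph{liquid region} $\cL$ is the set of $(\chi,\kappa)\in(V_0,V_m)\times\RR$ at which $\partial_\kappa\cH$ exists and lies in $(0,2)$. At a value of $\kappa$ with $\bw(\kappa)\in\{0,\infty\}$ the derivative does not exist. Indeed, $S(w)-\kappa\sim cw^{k}$ there for some $c\ne0$ and some integer $k\ne0$. Since $S-\kappa$ changes sign along the curve, $\arg\bw$ has two different one-sided limits. So \eqref{e:slope} gives
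\begin{equation}\label{e:L}
\cL=\{(\chi,\kappa):\bw_\chi(\kappa)\in\HH\}.
\end{equation}

\begin{remark}
Near a simple real root of $S_\chi(w)=\kappa$, the inverse of $S_\chi$ is real on the real axis. So for separated $\chi$, a vertical section of $\cL$ can end only where $\bw_\chi(\kappa)\in\RR\cup\{\infty\}$ is a multiple root. This is the equation of the frozen boundary in \cite{LV}.
\end{remark}

\section{Height Fluctuations and Gaussian Free Field}\label{s:gff}

In this section, two more applications of Lemma \ref{l:parts} turn the covariance \eqref{e:cov} into the Green's function.

\subsection{Gaussian free field}

The Dirichlet Green's function of $\HH$ is
\[
G_\HH(w,z)=-\frac1{2\pi}\log\left|\frac{w-z}{w-\bar z}\right| .
\]
The GFF $\Xi$ is the centered Gaussian family, indexed by finite measures $\mathfrak m$ on $\HH$ of finite Green energy, with covariance $\iint G_\HH\,d\mathfrak m\,d\mathfrak m'$ (see \cite{She}). Let $\bw_+(\chi,\kappa)=\bw_\chi(\kappa)$ for $(\chi,\kappa)\in\cL$. The expression
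\[
\int_{(\chi,\kappa)\in\cL}e^{-\alpha\kappa}\,\Xi(\bw_+(\chi,\kappa))\,d\kappa
\]
denotes the variable indexed by the image of $e^{-\alpha\kappa}d\kappa$ under $\bw_+(\chi,\cdot)$. For separated $\chi$, the proof of Theorem \ref{t:gff} shows that this measure has finite energy.

\subsection{The map from $\cL$ to $\HH$}

By Lemma \ref{l:curve}(3), $\bw_+(\chi,\kappa)$ is the unique root of $S_\chi(w)=\kappa$ in $\HH$. In particular it solves $\cG_\chi(w)=e^{-n\kappa}$. It is therefore the root used in \cite{LV}, whose definition presumes that the latter equation has only one root in $\HH$. Define the piecewise linear function
\[
\beta(\chi)=\frac1n\sum_{k=1}^n\eta_k\int_{V_0}^\chi\mathbf 1_{b_k(v)=+}\,dv .
\]

\begin{proposition}\label{p:diff}
The set $\cL$ is open and $\bw_+:\cL\to\HH$ is a homeomorphism. In the coordinates $(\chi,\kappa+\beta(\chi))$ it is a real-analytic diffeomorphism. In the coordinates $(\chi,\kappa)$ the same holds away from the lines $\chi=V_p$ on which $\beta$ has a corner.
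\end{proposition}

\begin{proof}
Fix $w\in\HH$. By \eqref{e:S},
\begin{equation}\label{e:mono}
S_\chi(w)+\beta(\chi)=S_{V_0}(w)+\frac1n\sum_{k=1}^n\int_{V_0}^\chi\frac{|\xi_k(v)|\,dv}{\xi_k(v)-w}.
\end{equation}
The right side is analytic in $(\chi,w)$, and it shows that $\partial_\chi\im S_\chi(w)>0$. At $\chi=V_0$ there are only inner cuts, and at $\chi=V_m$ only outer cuts. Hence $\im S_{V_0}(w)<0<\im S_{V_m}(w)$, and $S_\chi(w)$ is real for exactly one $\chi\in(V_0,V_m)$. By \eqref{e:L} and Lemma \ref{l:curve}(3), $\bw_+$ is a bijection.

Apply the implicit function theorem to \eqref{e:mono}. Since $S_\chi'(\bw_+)\neq0$, the set $\cL$ is open and $\bw_+$ is analytic in $(\chi,\kappa+\beta(\chi))$. Since $\partial_\chi\im S_\chi\ne0$, the inverse is analytic too.
\end{proof}

\subsection{Convergence to the GFF}

\begin{theorem}\label{t:gff}
Suppose Assumption \ref{a:main} holds. For every separated $\chi$ and every $\alpha>0$,
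\[
\int_\RR(h-\EE h)\Big(\frac\chi\epsilon,\frac\kappa\epsilon\Big)e^{-\alpha\kappa}d\kappa\longrightarrow\frac2{\sqrt\pi}\int_{(\chi,\kappa)\in\cL}e^{-\alpha\kappa}\,\Xi(\bw_+(\chi,\kappa))\,d\kappa
\]
in distribution and in moments, jointly for any finite set of such pairs $(\chi,\alpha)$. Under the hypotheses of \cite[Theorem 7.7]{LV}, this applies to every $\chi\in(V_0,V_m)$.
\end{theorem}

\begin{proof}
By Theorem \ref{t:gauss}, it remains to evaluate \eqref{e:cov} for $\chi_1\le\chi_2$. Write $S_d=S_{\chi_d}$, and let $\bw_d$ be the curve of Lemma \ref{l:curve} for $\chi_d$ and the real points of $\cC_d$. For $z$ inside $\cC_1$, put
\[
\psi(z)=\frac1{2\pi\ii}\oint_{\cC_1}\frac{e^{-\alpha_1S_1(w)}}{w-z}\,dw .
\]
Outside $\cC_1$, this function continues as the same integral plus $e^{-\alpha_1S_1(z)}$. So $\psi$ is holomorphic on the Riemann sphere minus $O_{\chi_1}$, and $\psi(\bar z)=\overline{\psi(z)}$. The curve $\bw_2$ avoids $O_{\chi_2}\supseteq O_{\chi_1}$. By Lemma \ref{l:parts} with $\phi=\psi$, the covariance \eqref{e:cov} equals
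\begin{equation}\label{e:step}
\frac4{\alpha_1\alpha_2}\cdot\frac1{2\pi\ii}\oint_{\cC_2}e^{-\alpha_2S_2(z)}\psi'(z)\,dz=-\frac4{\pi\alpha_1}\int_\RR e^{-\alpha_2\kappa_2}\im\psi(\bw_2(\kappa_2))\,d\kappa_2 .
\end{equation}

Only the points $z=\bw_2(\kappa_2)$ in $\HH$ contribute. Fix one. By \eqref{e:mono}, $\im S_1(z)\le\im S_2(z)=0$, so the slit half plane $\HH_z$ for $\chi_1$ is defined. On it take
\[
\phi(w)=\frac1{2\ii}\log\frac{w-z}{w-\bar z},\qquad\text{so that}\qquad\im\phi(w)=\pi G_\HH(w,z).
\]
With $\zeta$ the M\"obius map for $\chi_1$, choose $\theta$ with $\arg\zeta(z)<\theta<\pi$. Let $\cC$ consist of the arc $\{\arg\zeta=\theta\}\subset\HH_z$ and its mirror image. This contour surrounds $z$, $\bar z$ and $I_{\chi_1}$, but no point of $O_{\chi_1}$. So it may be used to compute $\psi(z)$ and $\psi(\bar z)$, and Lemma \ref{l:parts} gives
\begin{align*}
\im\psi(z)=\frac{\psi(z)-\psi(\bar z)}{2\ii}&=\frac1{2\pi\ii}\oint_\cC e^{-\alpha_1S_1(w)}\phi'(w)\,dw\\
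&=-\alpha_1\int_\RR e^{-\alpha_1\kappa_1}G_\HH(\bw_1(\kappa_1),z)\,d\kappa_1 .
\end{align*}
The Green's function vanishes on $\RR\cup\{\infty\}$. Substituting into \eqref{e:step} and using \eqref{e:L}, we find that the covariance is
\[
\frac4\pi\int_{(\chi_2,\kappa_2)\in\cL}\int_{(\chi_1,\kappa_1)\in\cL}e^{-\alpha_1\kappa_1-\alpha_2\kappa_2}\,G_\HH\big(\bw_+(\chi_1,\kappa_1),\bw_+(\chi_2,\kappa_2)\big)\,d\kappa_1\,d\kappa_2 .
\]
This is the covariance of the stated limit. The case $\chi_1=\chi_2$ shows that the Green energies are finite.
\end{proof}

\section{Pyramid Partitions}\label{s:ex}

We finish by deducing the two theorems of the introduction. Pyramid partitions correspond to $n=m=2$, $(a_1,a_2)=(L,R)$, $b_{1,k}=+$ and $b_{2,k}=-$ (\cite{BBCCR,BCC}). For a $+$ column $j$ and a later $-$ column $j'$ with the same letter, $x_jx_{j'}=e^{\sigma\epsilon(j'-j)}$. By \eqref{e:fin}, the measure exists exactly when $\sigma=-1$. These are the $q$-volume weights with $q=e^{-\epsilon}$.

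\begin{proof}[Proof of Theorems \ref{t:p1} and \ref{t:p2}]
Here $\xi_1(v)=e^{-v}/\tau_1$ and $\xi_2(v)=-e^{-v}/\tau_2$, so \eqref{e:G} becomes \eqref{e:pyr}. The outer cuts correspond to $V_0\le v\le\min\{\chi,V_1\}$ and the inner cuts to $\max\{\chi,V_1\}\le v\le V_2$. Hence every $\chi\ne V_1$ is separated, and the contour in Theorem \ref{t:p1} is a circle for $\chi$.

We have $|\mu|\le\frac12$ in \eqref{e:cauchy}, so $|\im 2S_\chi|<\pi$ on $\HH$. The equations $\cG_\chi(w)=e^{-2\kappa}$ and $S_\chi(w)=\kappa$ therefore have the same roots in $\HH$. Finally, $\beta\equiv0$. Now apply Theorem \ref{t:lln}, Proposition \ref{p:diff} and Theorem \ref{t:gff}.
\end{proof}

The substitution $w\mapsto-1/(\tau_1\tau_2w)$ turns \eqref{e:pyr} into the function printed in \cite[Theorem 1.1]{LV}. It preserves $\HH$ and $G_\HH$. It also preserves integrals against $dw/w$ over positively oriented circles around $0$. So the pyramid formulas of \cite{LV} follow, with the contour and the constant corrected as above.

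\end{document}
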